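\documentclass[a4paper,12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{claim}{Claim}[section]

\newcommand{\R}{{\sf S}}
\newcommand{\B}{{\sf B}}
\newcommand{\F}{{\sf F}}
\newcommand{\s}{{\sf s}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Span}{{\rm Span}}

\title{A Short Proof for Basic Packing of Arborescences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Durand de Gevigney, Nguyen and Szigeti \cite{dns} on packing arborescences with matroid constraints. The idea is to fix one flat of the matroid. This splits the vertices into two classes, and Lov\'asz's argument \cite{lovasz} for Edmonds' theorem can then be applied to that single cut.

With a few more lines, the same argument proves Kir\'aly's reachability extension \cite{kiraly} of the theorem.
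\end{abstract}

\section{Introduction}

Let $D=(V,A)$ be a finite digraph, possibly with parallel arcs. An arc $uv$ \emph{enters} a vertex set $X$ if $v\in X$ and $u\notin X$, and $\rho_D(X)$ is the number of such arcs. An \emph{arborescence} is a directed tree in which every vertex can be reached from one vertex, its \emph{root}. A single vertex counts as an arborescence. We write $v$ for $\{v\}$ and $X+v$ for $X\cup\{v\}$.
\medskip

The subject begins with the following result.

\begin{theo}[Edmonds \cite{edmonds}]\label{edmonds}
Let $v_0$ be a vertex of a digraph $D=(V,A)$. There are $k$ arc-disjoint spanning arborescences with root $v_0$ in $D$ if and only if $\rho_D(X)\geq k$ for every non-empty $X\subseteq V\setminus v_0$.
\end{theo}

Lov\'asz \cite{lovasz} proved it by growing an arborescence one arc at a time while preserving a cut condition. The next arc is found inside an extremal set among those that satisfy the condition with equality and contain both covered and uncovered vertices.
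\medskip

A set function $b$ is \emph{submodular} if $b(X)+b(Y)\geq b(X\cap Y)+b(X\cup Y)$ for all $X,Y$. The in-degree function of a digraph is submodular. Let $\M$ be a matroid on a finite set $\R$, with rank function $r$ and rank $k=r(\R)$. The function $r$ is monotone and submodular. For ${\sf Q}\subseteq\R$, let $\Span({\sf Q})=\{\s\in\R: r({\sf Q}+\s)=r({\sf Q})\}$. Sets of this form are called \emph{flats}, and a flat that contains ${\sf Q}$ also contains $\Span({\sf Q})$.
\medskip

A \emph{digraph with roots} is a triple $(D,\R,\pi)$, where $\pi$ maps $\R$ to $V$. We put $\R_X=\pi^{-1}(X)$ for $X\subseteq V$. A \emph{packing} is a family $(T_\s)_{\s\in\R}$ of arc-disjoint arborescences of $D$ in which $T_\s$ has root $\pi(\s)$. Given a packing, we put
\[
\B_X=\{\s\in\R: V(T_\s)\cap X\neq\emptyset\}\qquad (X\subseteq V).
\]
The packing is \emph{independent} if $\B_v$ is independent for each vertex $v$, and \emph{$\M$-basic} if $\B_v$ is a base of $\M$ for each vertex $v$. The map $\pi$ is \emph{$\M$-independent} if each $\R_v$ is independent. The theorem we prove is the following.

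\begin{theo}[Durand de Gevigney, Nguyen and Szigeti \cite{dns}]\label{main}
Let $(D,\R,\pi)$ be a digraph with roots and $\M$ a matroid of rank $k$ on $\R$. An $\M$-basic packing exists if and only if $\pi$ is $\M$-independent and
\begin{equation}\label{cond}
\rho_D(X)+r(\R_X)\geq k\qquad\text{for every non-empty } X\subseteq V.
\end{equation}
\end{theo}

Theorem~\ref{edmonds} is the case of a free matroid with all roots at $v_0$. As shown in \cite{dns}, Theorem~\ref{main} also yields the results of Katoh and Tanigawa \cite{kt} on rooted trees in undirected graphs.
\medskip

The proof in the arXiv version of \cite{dns} compares the spans of the roots at the two ends of every arc. This leads to a domination relation and to good and bad arcs. The argument needs a lemma on the spans of modular pairs, the closure of intersecting tight sets under union and intersection, and two statements on reachability inside a tight set. Its induction enlarges the matroid by parallel elements and then glues arborescences together. Later work extended the theorem. Kir\'aly \cite{kiraly} proved a reachability version, which H\"orsch and Szigeti \cite{hs} then deduced from Theorem~\ref{main}. B\'erczi, Kir\'aly and Kobayashi \cite{bkk} modified Lov\'asz's method to cover intersecting bi-set families under matroid constraints, and Jo\'o \cite{joo} treated infinite digraphs.
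\medskip

Our proof needs none of the auxiliary tools just listed. We fix \emph{one} flat $\F$ and ask of each vertex $v$ only whether $\B_v\subseteq\F$. The vertices for which this holds take the place of Lov\'asz's uncovered vertices: any element outside $\F$ raises the rank of any set of them. One minimal set and one submodular inequality then finish the proof.

This use of a fixed flat is the contribution of the present note. The overall scheme is Lov\'asz's, and passing a root along an arc is the reduction step of \cite{dns} in another form. The principle that a step taken inside a tight set need only be checked there appears in \cite[Claim~27]{joo}.

\section{Proof of the main theorem}\label{sec:proof}

We begin with necessity, which is the usual count.

\begin{proof}[Proof of necessity in Theorem~\ref{main}]
In an $\M$-basic packing, each $\R_v$ is a subset of the base $\B_v$, so it is independent. For $X\subseteq V$ and $\s\in\B_X\setminus\R_X$, some arc of $T_\s$ enters $X$. These arcs are distinct, so
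\begin{equation}\label{count}
r(\B_X)\leq r(\R_X)+|\B_X\setminus\R_X|\leq r(\R_X)+\rho_D(X).
\end{equation}
If $X$ is non-empty, then $r(\B_X)=k$, and \eqref{cond} follows.
\end{proof}

Given a packing, call an arc \emph{unused} if it belongs to no $T_\s$. Let $\rho(X)$ be the number of unused arcs entering $X$, and let
\[
f(X)=\rho(X)+r(\B_X).
\]
If $uv$ is unused and $\s\in\B_u\setminus\B_v$, then adding $v$ and $uv$ to $T_\s$ gives another packing. We denote its function by $f'$.

\begin{claim}\label{basic}
\begin{itemize}
\item[(a)] The function $f$ of any packing is submodular.
\item[(b)] If $uv$ enters $Z$, then $f'(Z)=\rho(Z)-1+r(\B_Z+\s)$. Otherwise $f'(Z)=f(Z)$.
\end{itemize}
\end{claim}

\begin{proof}
(a) We have $\B_{X\cup Y}=\B_X\cup\B_Y$ and $\B_{X\cap Y}\subseteq\B_X\cap\B_Y$. Now use the monotonicity of $r$ and the submodularity of $r$ and $\rho$.

(b) The first statement is the definition of $f'$. If $uv$ does not enter $Z$, then $v\notin Z$ or $\s\in\B_u\subseteq\B_Z$, so neither $\rho(Z)$ nor $\B_Z$ changes.
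\end{proof}

\begin{proof}[Proof of sufficiency in Theorem~\ref{main}]
Call a packing \emph{feasible} if it is independent and $f(Z)\geq k$ for every non-empty $Z\subseteq V$. By hypothesis, the packing without arcs is feasible. Take a feasible packing with as many arcs as possible, and suppose that some $\B_w$ is not a base. Put
\[
\F=\Span(\B_w)\qquad\text{and}\qquad U=\{v\in V:\B_v\subseteq\F\}.
\]
Since $\F$ is a flat,
\begin{equation}\label{gain}
r(\B_Z+\s)=r(\B_Z)+1\qquad\text{for all } Z\subseteq U \text{ and } \s\in\R\setminus\F.
\end{equation}
We have $w\in U$. Since $\B_V=\R\neq\F$, we also have $U\neq V$ and $f(V)=k$. We may therefore choose an inclusionwise minimal set $X$ such that
\[
f(X)=k\quad\text{and}\quad X \text{ meets both } U \text{ and } V\setminus U.
\]

The set $\B_X$ has an element outside $\F$, so $r(\B_{X\cap U})<r(\B_X)$ by \eqref{gain}. As $f(X\cap U)\geq k=f(X)$, we get $\rho(X\cap U)>\rho(X)$. Hence there is an unused arc $uv$ with $u\in X\setminus U$ and $v\in X\cap U$. Choose any $\s\in\B_u\setminus\F$ and add $v$ and $uv$ to $T_\s$. By \eqref{gain} for $Z=v$, the result is an independent packing. We show that it is feasible, which contradicts the choice of our packing.
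\medskip

By Claim~\ref{basic}(b), it suffices to check the sets $Z$ that $uv$ enters. For such a $Z$, the arc $uv$ enters $W=X\cap Z$, and $W$ is a proper subset of $X$ that meets $U$.
\begin{itemize}
\item If $W\subseteq U$, then $f'(W)=f(W)\geq k$ by \eqref{gain}.
\item Otherwise $f(W)>k$ by the minimality of $X$, so $f'(W)\geq f(W)-1\geq k$.
\end{itemize}
The arc $uv$ enters neither $X$ nor $X\cup Z$, so $f'$ agrees with $f$ on these two sets. The submodularity of $f'$ now gives
\begin{equation}\label{uncross}
f'(Z)\geq f'(W)+f(X\cup Z)-f(X)\geq k+k-k=k.
\end{equation}
Thus the new packing is feasible.
\end{proof}

\section{Algorithmic aspects}

The proof gives a simple form of the polynomial algorithm of \cite{dns}. Assume that $\M$ is given by a rank oracle and that the conditions of Theorem~\ref{main} hold. Start with the packing without arcs. While some $\B_w$ is not a base, compute $\F$ and $U$. For each unused arc $uv$ entering $U$, pick an arbitrary $\s\in\B_u\setminus\F$ and test whether $f'(Z)\geq k$ for all $Z$ with $v\in Z\subseteq V\setminus u$. By Section~\ref{sec:proof}, some arc passes the test, whichever elements were picked. Add such an arc to the corresponding $T_\s$ and repeat.

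Each test is one minimization of a submodular function, which takes polynomial time \cite{iff,schrijver}. There are at most $|A|^2$ tests in all.

\section{Final remarks}

The argument also proves the reachability version directly. For $X\subseteq V$, let $P(X)$ be the set of vertices from which some vertex of $X$ is reachable in $D$. In particular, $X\subseteq P(X)$.

\begin{theo}[Kir\'aly \cite{kiraly}]\label{reach}
Let $(D,\R,\pi)$ be a digraph with roots and $\M$ a matroid on $\R$. There is a packing in which $\B_v$ is a base of $\R_{P(v)}$ for each vertex $v$ if and only if $\pi$ is $\M$-independent and $\rho_D(X)+r(\R_X)\geq r(\R_{P(X)})$ for every $X\subseteq V$.
\end{theo}

As in Gao and Yang \cite[Lemma~2.2]{gy}, we use the inequality only for sets $Z$ with $z\in Z\subseteq P(z)$ for some vertex $z$.

\begin{proof}
In such a packing, $\R_v\subseteq\B_v$ and $\B_X$ spans $\R_{P(X)}$, so necessity follows from \eqref{count}.

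For sufficiency, put $k_v=r(\R_{P(v)})$. Every packing satisfies $\B_v\subseteq\B_{P(v)}=\R_{P(v)}$ and $f(P(v))=k_v$, because no arc enters $P(v)$. Now call a packing \emph{feasible} if it is independent and $f(Z)\geq k_z$ whenever $z\in Z\subseteq P(z)$. Such sets have $P(Z)=P(z)$, so the packing without arcs is feasible. Take a feasible packing with as many arcs as possible. Suppose that $|\B_w|<k_w$ for some $w$, and choose such a $w$ with $P(w)$ minimal.

Define $\F$ and $U$ as before, and let $C=\{v:P(v)=P(w)\}$. Then $f\geq k_w$ on all subsets of $P(w)$ that meet $C$. Choose a minimal $X\subseteq P(w)$ with $f(X)=k_w$ that meets both $C\cap U$ and $V\setminus U$; the set $P(w)$ itself is a candidate. Since $f(X\cap U)\geq k_w=f(X)$, we find $uv$ and $\s$ and extend the packing exactly as in Section~\ref{sec:proof}. The set $\B_v+\s$ is an independent subset of $\R_{P(v)}$, so $|\B_v|<k_v$. As $P(v)\subseteq P(w)$, the choice of $w$ gives $v\in C$.

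Let $z\in Z\subseteq P(z)$ and suppose that $uv$ enters $Z$. The set $W=X\cap Z$ is a proper subset of $X$ containing $v\in C\cap U$, so the two cases of Section~\ref{sec:proof} give $f'(W)\geq k_w$. Moreover, $X\subseteq P(v)\subseteq P(z)$, so $f(X\cup Z)\geq k_z$. The first inequality of \eqref{uncross} yields $f'(Z)\geq k_w+k_z-k_w=k_z$. The new packing is therefore feasible, a contradiction.
\end{proof}

\end{document}
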